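\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\av}[1]{\langle #1\rangle}

\def\Cox{\hfill{QED}}
\def\P{{\bf P}}
\def\E{{\bf E}}

\begin{document}

\title{On the number of ends of the loop $O(1)$ model and the single
random current on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the loop $O(1)$ model and the single random current on $\Z^d$
have at most one end, for every $d\geq 2$ and at every positive temperature.
This answers a question of Hansen and Klausen. We deduce that the loop
configuration splits into finite cycles, and that deleting the cluster of a
single source destroys the spontaneous magnetization of the Ising model.
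\end{abstract}

\section{Introduction}

The {\bf number of ends} of a set $X$ of edges of $\Z^d$ is the supremum,
over all finite edge sets $F$, of the number of infinite connected components
of $X\setminus F$. A line has two ends, and so does a pair of disjoint rays,
while supercritical Bernoulli percolation has one. Changing finitely many
edges does not affect this number. We consider two random subgraphs that come
from the Ising model, the loop $O(1)$ model and the single random current,
and prove that neither has more than one end; see Question \ref{q1} and
Theorem \ref{maint}.

In the plane this follows quickly from duality. The work is in dimensions
$d\geq 3$, where we show that two ends would leave room between them for
further ones.

We first recall the models. For an edge set $\eta$, let $\partial\eta$ be the
set of vertices of odd degree, called the {\bf sources} of $\eta$. Fix an
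inverse temperature $\beta\in(0,\infty)$, and put $x=\tanh\beta$. On a finite
graph, the {\bf loop $O(1)$ model} picks an edge set $\eta$ without sources,
with probability proportional to $x^{|\eta|}$. Its limit along boxes
exhausting $\Z^d$ is denoted by $\ell$. The union of $\eta$ with an
independent Bernoulli percolation of density $s$ is (the trace of) the
{\bf single random current} when $s=1-\sqrt{1-x^2}$, and the FK-Ising model
when $s=x$. The double random current is the union of two independent single
ones. For $\beta\leq\beta_c$ the FK-Ising model has no infinite cluster (see
Aizenman, Duminil-Copin and Sidoravicius (2015)), so neither do $\ell$ and
the single current. Only $\beta>\beta_c$ will therefore concern us.

Ends entered the subject through their connection with the translation
invariant Gibbs states of the Ising model; see Raoufi (2020). Duminil-Copin
(2016) asked whether the double current has one end. Hansen and Klausen
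(2026b) proved that it does, whenever it percolates on a one-ended amenable
transitive graph. Gunaratnam, Panagiotis, Panis and Severo (2026) obtained a
stronger result for the double current on $\Z^d$. The argument of Hansen and
Klausen relies on the symmetry between the two currents, and they left the
following open (it is their Question 3.1).

\begin{que}
\label{q1}
If the loop $O(1)$ model on $\Z^d$ percolates, must its infinite cluster have
one end? Is this true of the single random current?
\end{que}

Both models do percolate when $\beta$ is large (Hansen, Kj{\ae}r and Klausen
(2023)). For $\beta>\beta_c$, Hansen and Klausen (2026a) proved uniqueness of
their Gibbs measures, and mixing. Uniqueness of the infinite cluster of the
planar loop model is due to Garet, Marchand and Marcovici (2016).

The difficulty is parity. The argument of Burton and Keane (1989) allows an
infinite cluster two ends. One usually excludes this by deleting a finite cut
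between the ends, which contradicts uniqueness of the infinite cluster. But
if the cut carries an odd number of edges of $\eta$, then no finite
modification can separate the ends without creating sources. Section 3 shows
that this obstruction is real. The main step in overcoming it is item (ii) of
our theorem.

\begin{thm}
\label{maint}
Let $d\geq 2$ and $\beta>\beta_c$. Let $A\subset\Z^d$ be finite, and let
$\eta$ have the law $\ell^A$ of the loop $O(1)$ model with source set $A$.
The following hold a.s.
\begin{description}
\item{\rm (i)} If $|A|$ is even, and $\xi$ is an independent Bernoulli
percolation of density $s\in[0,1)$, then $\eta\cup\xi$ has at most one end.
In particular, both parts of Question \ref{q1} have a positive answer.
\item{\rm (ii)} If $A$ consists of two vertices, they are joined by a path
in $\eta$.
\item{\rm (iii)} If $A=\emptyset$, then $\eta$ is an edge-disjoint union of
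finite cycles.
\item{\rm (iv)} If $A=\{a\}$, and $R$ is the set of edges with an endpoint in
the $\eta$-cluster of $a$, then $\av{\sigma_z}_R=0$ for every $z\in\Z^d$.
\end{description}
\end{thm}

Two pieces of notation remain to be defined. Write
$\Lambda(v,n)=v+\{-n,\dots,n\}^d$. Among the sets $\eta$ of edges meeting
$\Lambda(0,n)$ that satisfy $\partial\eta\cap\Lambda(0,n)=A$, pick one with
probability proportional to $x^{|\eta|}$. The measure $\ell^A$ is the limit
as $n\to\infty$, which exists by (\ref{eq:local}) below. We have
$\ell^\emptyset=\ell$ by a theorem of Raoufi (2020); see Hansen and Klausen
(2026b, Section 1). For any edge set $R$, we write $\av{\cdot}_R$ for the
plus state of the Ising model on $\Z^d$ with the edges of $R$ deleted, and we
omit $R$ when it is empty. Thus (iv) says that what is left of the lattice
has no spontaneous magnetization.

The proof of (ii) runs as follows. Suppose that two sources lie in different
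clusters, which are then infinite. We hold back some of the randomness as a
sprinkling, which bridges a gap of width $w$ with probability at least
$e^{-Cw}$. As the clusters stay apart, there must be an infinite corridor
between them whose widths satisfy $\sum_j e^{-Cw_j}<\infty$. The FK-Ising
model fails to get through a corridor of width $w$ with probability only
about $e^{-cw^{d-1}}$, so for $d\geq 3$ the corridor is magnetized. This lets
us insert a third source, with an infinite cluster of its own. A fourth is
inserted in the same way, and we contradict the Burton--Keane bound.

Several ingredients are borrowed. Sprinkling along the interface between two
large connected sets is the technique of Benjamini and Tassion (2017), and
Severo (2024) combined it with the comparison between $e^{-Cw}$ and
$e^{-cw^{d-1}}$. Conditioning on a cluster and applying Griffiths'
inequalities in its complement goes back to Aizenman (1982). The division
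into even and odd cuts in the proof of (i) follows Hansen and Klausen
(2026b).

\begin{rem}
{\rm
The existence of a path of length at most $m$ between two given vertices is a
local event. Hence (ii) is equivalent to a statement about boxes: the
probability that no such path joins the two sources tends to $0$, if first
the box and then $m$ tend to infinity. The same then holds for the single
current with two sources.}
\end{rem}

\begin{rem}
{\rm
The local structure of the lattice matters. On a graph of degree three, an
infinite cluster of a sourceless configuration is a doubly infinite path. The
property of $\Z^d$ that we use is Lemma \ref{lem:blocks}.}
\end{rem}

\section{Proofs}

Everything we need about $\ell^A$ comes from the high temperature expansion.
Write $\sigma_A=\prod_{v\in A}\sigma_v$, and let $\sigma_e$ be the product of
the two spins of an edge $e$. Expanding $\prod_e(1+x\sigma_e)$ in a box with
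plus boundary conditions, and letting the box grow, gives for all finite edge
sets $f\subset R$ that
\begin{equation}
\label{eq:local}
\ell^A(\eta\cap R=f)
=\frac{x^{|f|}}{\av{\sigma_A}}
\Bigl\langle\sigma_A\sigma_{\partial f}
\prod_{e\in R}(1+x\sigma_e)^{-1}\Bigr\rangle
=\frac{x^{|f|}Z_R}{\av{\sigma_A}}\,\av{\sigma_A\sigma_{\partial f}}_R\,,
\end{equation}
where $Z_R=\av{\prod_{e\in R}(1+x\sigma_e)^{-1}}$. Recall Griffiths'
inequalities: $\av{\sigma_S}_R$ is nonnegative and decreasing in $R$, and
$\av{\sigma_S\sigma_T}_R\geq\av{\sigma_S}_R\av{\sigma_T}_R$. (See Friedli and
Velenik (2017) for these and other standard facts about the plus state.) In
particular $\av{\sigma_A}>0$, since $\beta>\beta_c$. We note four
consequences of (\ref{eq:local}).
\begin{description}
\item{\rm (a)} If $\eta$ has law $\ell^A$ and $g$ is a finite edge set, then
the law of $\eta\sd g$ is equivalent to $\ell^{A\sd\partial g}$. Indeed, the
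ratio of $\ell^{A\sd\partial g}(\eta\cap R=f\sd g)$ to
$\ell^A(\eta\cap R=f)$ is bounded above and below, uniformly in $f$ and
$R\supset g$.
\item{\rm (b)} Let $B$ be a finite edge set. Given $\eta\setminus B$, which
determines $\partial(\eta\cap B)$, each $f\subset B$ with these sources is
taken with probability proportional to $x^{|f|}$.
\item{\rm (c)} $\ell$ is translation invariant and mixing, because the plus
state is.
\item{\rm (d)} If $z\notin A$, then for all finite $f\subset R$, Griffiths'
inequalities give
\[
\ell^{A\cup\{z\}}(\eta\cap R=f)\geq
\av{\sigma_A}\,\av{\sigma_z}_R\;\ell^A(\eta\cap R=f)\,.
\]
\end{description}
We also use two elementary facts. A cluster with exactly one source is
infinite. In a connected graph, every finite vertex set of even size is
$\partial g$ for some finite $g$. The second fact and (a) show that it is
enough to prove (i) for $A=\emptyset$.

\medskip\noindent
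{\bf Proof of Theorem \ref{maint} (i) and (ii) for $d=2$:}
Under $\ell$, the set $\eta$ consists of the domain walls of the Ising model
on the dual lattice, at the inverse temperature $\beta^*<\beta_c$ given by
$e^{-2\beta^*}=x$. That model a.s.\ has no infinite cluster of either sign
(Coniglio, Nappi, Peruggi and Russo (1976)). So the dual edges that do not
cross $\eta$ form only finite clusters, and every box is surrounded by a
circuit in $\eta$. This gives (i). Two sources in different clusters would
give two ends, so (ii) follows.
\Cox

\medskip\noindent
We now take $d\geq 3$, and work towards (ii). Single edges cannot be added to
a loop configuration, so we shall sprinkle larger pieces. Following Catlin
(1988), call a finite graph {\bf collapsible} if every even subset of its
vertices is the source set of some connected spanning subgraph. The criteria
used in the next proof are standard ones from that theory.

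\begin{lemma}
\label{lem:blocks}
There is a collapsible subgraph $B_0$ of $\Z^d$, whose vertex set contains
$\{0,\dots,3\}^d$ and is contained in $\{0,\dots,4\}^d$, with the following
properties. The translates $B_y=4y+B_0$, $y\in\Z^d$, are edge-disjoint, and
$B_y$ and $B_{y'}$ share a vertex whenever $y$ and $y'$ are neighbors.
\end{lemma}

\noindent
{\bf Proof:}
A graph with two edge-disjoint connected spanning subgraphs $T_1,T_2$ is
collapsible: given an even set $S$, take $T_1\cup g$, where $g\subset T_2$
and $\partial g=S\sd\partial T_1$. The cube $\{1,2,3\}^3$ has two such
subgraphs. Call the third direction vertical, and consider its lines
$L=\{v_2=1,\,v_3=1\}$ and $L'=\{v_1=1,\,v_3=3\}$. Let $T_1$ consist of the
edges in direction $1$ not on $L$, the edges of $L'$, the vertical edges
meeting $L$, and the vertical lines over $(2,1)$, $(2,2)$ and $(3,3)$. Let
$T_2$ consist of the edges in direction $2$ not on $L'$, the edges of $L$,
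the vertical edges meeting $L'$, and the vertical lines over $(1,2)$, $(2,3)$
and $(3,2)$. These sets are disjoint. Each plane $\{v_2=j\}$ is connected in
$T_1$, and $L'$ joins the three planes. Likewise each plane $\{v_1=j\}$ is
connected in $T_2$, and $L$ joins them.

A graph stays collapsible if we attach to it, at both ends, a path of length
$2$ or $3$ whose inner vertices are new. To see this, note that two
complementary subsets of the path have the required parities at the inner
vertices. One of them misses at most one edge, and so connects the inner
vertices to the old graph. The remaining parities are then arranged inside
the old graph.

It follows that a collapsible graph spanning a box can be extended to span
one more layer of vertices, using the edges from the box to that layer and
any set of edges of the layer that covers all its vertices. Indeed, take a
vertex $v$ of the layer that has not yet been added, and an allowed edge
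$vv'$. Attach a path of length $3$ through $v$ and $v'$ if $v'$ is new, and a
path of length $2$ through $v$ if it is not.

Let $e_1,\dots,e_d$ be the unit vectors, with $e_{d+1}=e_1$. Put
$p_i=(1,\dots,1)-e_i$, and let $h_i$ be the edge from $p_i$ to
$p_i+e_{i+1}$. Starting from $\{1,2,3\}^3\times\{1\}^{d-3}$, add layers to
reach $\{1,2,3\}^d$. Then add the layers $\{v_i=0\}$ for $i=1,\dots,d$ in
turn, without using $h_i$, to reach $\{0,\dots,3\}^d$. Finally, for each $i$,
attach the path of length $3$ with middle edge $4e_i+h_i$ and with both ends
in this cube. The result is $B_0$. Its translates are edge-disjoint because
no $h_i$ was used, and $B_0$ shares the endpoints of $4e_i+h_i$ with
$B_{e_i}$.
\Cox

\medskip\noindent
We call the graphs $B_y$ {\bf blocks}. For each block $B$ and each even set
$S$ of its vertices, fix a connected spanning subgraph $f_{B,S}$ with sources
$S$, in a translation invariant way. Let $\ell_B^S$ be the law in (b). It
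gives $f_{B,S}$ probability at least $\epsilon=(x/2)^{|B|}$, where $|B|$ is
the number of edges in a block. Hence
\[
\ell_B^S=\epsilon\,\delta_{f_{B,S}}+(1-\epsilon)\,\nu_B^S
\]
for some probability measure $\nu_B^S$ on the subsets of $B$ with sources
$S$.

Take a sample from $\ell^A$, and retain only its edges outside the blocks and
the source set $S_B$ of its restriction to each block $B$. Independently for
the different blocks, pick $\zeta_B$ with law $\nu_B^{S_B}$, and an
independent uniform $U_B\in[0,1]$. Say that $B$ is {\bf $t$-full} if
$U_B\leq t$. Let $\eta^t$ consist of the retained edges, of $f_{B,S_B}$ for
each $t$-full block, and of $\zeta_B$ for each other block. Write $\P^A$ for
the law of this construction, together with an independent Bernoulli
percolation $\xi$ as in (i).

Then $\partial\eta^t=A$ for every $t$. By (b), $\eta^\epsilon$ has law
$\ell^A$, and we identify it with $\eta$. Making a block full destroys no
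connection, so vertices that are connected in $\eta^u$ are connected in
$\eta^t$ for all $t\geq u$.

By a {\bf cell} we mean a block, or an edge that is in no block. The state of
a block is $(\zeta_B,U_B)$, and the state of such an edge is its presence or
absence. Given $\eta$, the states of the cells are independent, and the
conditional law of each depends only on the restriction of $\eta$ to that
cell. It does not depend on $A$. Consequently (d) extends as follows: if $R$
is a finite union of cells, and the event $G$ depends only on their states,
then
\begin{equation}
\label{eq:add}
\P^{A\cup\{z\}}(G)\geq\av{\sigma_A}\,\av{\sigma_z}_R\;\P^A(G)
\qquad(z\notin A)\,.
\end{equation}

\begin{lemma}
\label{lem:two}
If $|A|$ is even and $0<t\leq\epsilon$, then $\eta^t\cup\xi$ has at most two
ends $\P^A$-a.s. Moreover, $\eta\cup\xi$ has at most one infinite cluster
$\P^\emptyset$-a.s.
\end{lemma}

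\noindent
{\bf Proof:}
A finite change of $\eta$ affects the conditional laws of only finitely many
cells, and so does not affect the conditional law of the number of ends. By
(a), we may therefore take $A=\emptyset$. Suppose that there are at least
three ends with positive probability. Then for some box, the clusters meeting
it have at least three ends between them with positive probability. Making
all blocks that meet the box $t$-full, we find that with positive probability
a single cluster has at least three ends. But after a uniform shift in
$\{0,\dots,3\}^d$ the process is translation invariant, and a translation
invariant percolation on $\Z^d$ a.s.\ has no such cluster (Burton and Keane
(1989); see also Benjamini, Lyons, Peres and Schramm (1999, Section 5)).

By (c), the number of infinite clusters of $\eta\cup\xi$ is a.s.\ constant.
If it were $2$, the same modification would make it $1$ with positive
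probability.
\Cox

\medskip\noindent
The following lemma is where a surface beats a path.

\begin{lemma}
\label{lem:tube}
Let $v_j\in\Z^d$ and integers $w_j\geq 0$ $(j=1,2,\dots)$ satisfy
\[
\|v_{j+1}-v_j\|_\infty\leq 1\,,\qquad |w_{j+1}-w_j|\leq 1\,,\qquad
\sum_j\mu^{w_j}<\infty
\]
for some $\mu\in(0,1)$. If $R$ contains no edge of any of the boxes
$\Lambda(v_j,w_j)$, then $\av{\sigma_z}_R>0$ for some $z$.
\end{lemma}

\noindent
{\bf Proof:}
We use two known results. The first is Theorem 1.1 of Deuschel and Pisztora
(1996): there are $p<1$ and $c>0$ such that for all large $m$, site
percolation of density $p$ in $\Lambda(0,m)$ has a cluster containing at
least three quarters of the sites, with probability at least
$1-e^{-cm^{d-1}}$.

For the second, call $y\in\Z^d$ good for an edge configuration if its
restriction to $\Lambda(ky,k)$ has exactly one cluster of
$\ell^\infty$-diameter at least $k$, and this cluster touches every face of
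the box. For $d\geq 3$ and $\beta>\beta_c$, the probability that $y$ is good
for the FK-Ising model in $\Lambda(ky,2k)$ tends to $1$ as $k\to\infty$,
uniformly in the boundary conditions. This is Theorem 3.1 of Pisztora (1996),
combined with the slab theorem of Bodineau (2005). The large clusters of
neighboring good sites intersect.

Let $\phi$ be the wired FK-Ising measure on $\Z^d$ with $R$ deleted, and let
$T$ be the set of $y$ such that $\Lambda(ky,2k)$ has no edge in $R$. When $k$
is large, each $y\in T$ is good with $\phi$-probability close to $1$, even
given which sites at $\ell^\infty$-distance at least $4$ from $y$ are good.
By the theorem of Liggett, Schonmann and Stacey (1997), we can thus fix $k$
so that the good sites of $T$ dominate site percolation of density $p$ on
$T$.

The set $T$ contains the boxes $\Lambda(y_j,m_j)$, where
$y_j=\lfloor v_j/k\rfloor$ coordinatewise and $m_j=\lfloor w_j/k\rfloor-3$.
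Since $w_j\to\infty$ and $d\geq 3$, we have
\[
e^{-cm_j^{d-1}}\leq\mu^{w_j}
\]
for large $j$. By the Borel--Cantelli lemma, a.s.\ all but finitely many of
these boxes have a site percolation cluster filling three quarters of the
box. Consecutive boxes have centers and radii differing by at most $1$, so
for large $j$ their clusters intersect. Hence the site percolation on $T$ has
an infinite cluster, and so does $\phi$. Finally,
$\av{\sigma_z}_R=\phi(z\leftrightarrow\infty)$ by the Edwards--Sokal
coupling.
\Cox

\medskip\noindent
Let $D(A,t)$ be the event that no two vertices of $A$ are connected in
$\eta^t$.

\begin{lemma}
\label{lem:step}
If $|A|\geq 2$, $0<t\leq\epsilon$ and $\P^A(D(A,t))>0$, then there is a
vertex $z\notin A$ such that
\[
\P^{A\cup\{z\}}\bigl(D(A\cup\{z\},t/2)\bigr)>0\,.
\]
\end{lemma}

\noindent
{\bf Proof:}
Put $u=t/2$ and fix $a\in A$. Let $K_1$ be the vertex set of the
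$\eta^u$-cluster of $a$, let $K_2$ be the union of those of the other
sources, and let $K=K_1\cup K_2$. On $D(A,t)$ these clusters are distinct,
and hence infinite. Let $\rho_i(v)$ be the graph distance in $\Z^d$ from $v$
to $K_i$, and put $r(v)=\max\{\rho_1(v),\rho_2(v)\}$.

We first show that, a.s.\ on $D(A,t)$,
\begin{equation}
\label{eq:sum}
\sum_{v\in\Z^d}(u^2/2)^{r(v)}<\infty\,.
\end{equation}
Condition on $\eta^u$ and on which blocks are $u$-full. The blocks are then
$t$-full independently, each with probability at least $u$. For each $v$
there is a lattice path from $K_1$ to $K_2$ through $v$, with at most
$2r(v)+1$ vertices, all within distance $r(v)$ of $v$. Consider the blocks
$B_y$ for which $4y+\{0,\dots,3\}^d$ meets this path. They lie in the box
$Q_v=\Lambda(v,r(v)+4)$. With probability at least $u^{2r(v)+1}$ they are all
$t$-full, and then Lemma \ref{lem:blocks} shows that $\eta^t$ connects $K_1$
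to $K_2$.

Select vertices as follows. For $n=0,1,2,\dots$ in turn, go through the
vertices with $r(v)=n$ in a fixed order, and select $v$ if $Q_v$ is disjoint
from the boxes of all vertices selected before. The selected vertices give
independent chances of connecting $K_1$ to $K_2$. By the second
Borel--Cantelli lemma, the sum of $u^{2r(v)}$ over the selected $v$ is
a.s.\ finite on $D(A,t)$. For every vertex $v'$ there is a selected $v$ with
$r(v)\leq r(v')$ and $\|v-v'\|_\infty\leq 2r(v')+8$. The vertices $v'$
associated in this way with a given $v$ contribute at most
\[
\sum_{n\geq r(v)}(4n+17)^d\,(u^2/2)^n\leq C_d\,u^{2r(v)}
\]
to the sum in (\ref{eq:sum}). This proves (\ref{eq:sum}).

Next we find a corridor between $K_1$ and $K_2$, on the event $D(A,t)$. The
set $V_1=\{v:\rho_1(v)\leq\rho_2(v)\}$ is disjoint from $K_2$. It is
connected, since a shortest path from $v\in V_1$ to $K_1$ stays in $V_1$. Let
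$V_2$ be a component of $\Z^d\setminus V_1$ containing one of the clusters in
$K_2$. Both $V_2$ and its complement are infinite and connected. So the set
$\Pi$ of edges between them is infinite, and each of its edges has an
endpoint in $V_1$.

Call two edges of $\Pi$ adjacent if they lie on a common plaquette (unit
square). This makes $\Pi$ connected, by the following argument of Tim\'ar
(2013). Suppose that $\Pi$ is split into nonempty sets $\Pi_1$ and $\Pi_2$,
with no plaquette meeting both. Then every plaquette, and hence every cycle,
has an even number of edges in $\Pi_1$. But as both sides of $\Pi$ are
connected, some cycle has exactly one edge in each of $\Pi_1$ and $\Pi_2$.

Among the endpoints in $V_1$ of the edges of $\Pi$, we can therefore find
distinct vertices $v_1,v_2,\dots$ with $\|v_{j+1}-v_j\|_\infty=1$. Each $v_j$
has a neighbor outside $V_1$, so
$\rho_1(v_j)\leq\rho_2(v_j)\leq\rho_1(v_j)+1$. Thus the graph distance from
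$v_j$ to $K$ is at least $r(v_j)-1$. Let $R$ be the union of the cells with a
vertex in $K$. It lies within $\ell^\infty$-distance $4$ of $K$, and so
avoids the boxes $\Lambda(v_j,w_j)$, where
\[
w_j=\lfloor r(v_j)/d\rfloor-6\,.
\]
By (\ref{eq:sum}), Lemma \ref{lem:tube} applies with $\mu=(u^2/2)^d$, once
finitely many $j$ are discarded. Hence, a.s.\ on $D(A,t)$, some $z$ has
$\av{\sigma_z}_R>0$. Such a $z$ is not in $K$, because deleting $R$ isolates
the vertices of $K$. As there are countably many vertices, we can fix
$z\notin A$ so that
\begin{equation}
\label{eq:pos}
\E^A\bigl[{\bf 1}_D\,\av{\sigma_z}_R\bigr]>0\,,
\qquad\mbox{where }D=D(A\cup\{z\},u)\,.
\end{equation}

It remains to turn $z$ into a source. Let $K^m$ be the set of vertices joined
to $A$ by an $\eta^u$-path of length at most $m$, and let $R_m\subset R$ be
the union of the cells with a vertex in $K^m$. Let $D_m$ be the event that no
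such path joins two vertices of $A\cup\{z\}$. For each finite set $W$, the
event $D_m\cap\{K^m=W\}$ depends only on the states of the cells with a
vertex in $W$. Applying (\ref{eq:add}) to this event and summing over $W$, we
get
\begin{equation}
\label{eq:explore}
\P^{A\cup\{z\}}(D_m)
\geq\av{\sigma_A}\,\E^A\bigl[{\bf 1}_{D_m}\av{\sigma_z}_{R_m}\bigr]
\geq\av{\sigma_A}\,\E^A\bigl[{\bf 1}_D\,\av{\sigma_z}_R\bigr]\,.
\end{equation}
The events $D_m$ decrease to $D$, so the lemma follows from (\ref{eq:pos}).
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{maint} (ii) for $d\geq 3$:}Suppose that $|A|=2$ and $\P^A(D(A,\epsilon))>0$. Two applications of Lemma
\ref{lem:step} give a set $A'$ of four vertices with
$\P^{A'}(D(A',\epsilon/4))>0$. On that event $\eta^{\epsilon/4}$ has at least
four infinite clusters. This contradicts Lemma \ref{lem:two} with $s=0$.
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{maint} (i) for $d\geq 3$:}
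Take $A=\emptyset$, and suppose that $\omega=\eta\cup\xi$ has more than one
end with positive probability. By Lemma \ref{lem:two}, it then has a single
infinite cluster, with two ends. Partition the vertices of this cluster into
infinite sets $W$ and $W'$, each connected in $\omega$, such that the set
$\Pi$ of edges of $\omega$ between them is finite.

Let $S=\partial(\eta\cap\Pi)$. Both $|S\cap W|$ and $|S\cap W'|$ have the
parity of $|\eta\cap\Pi|$. Put $A'=\emptyset$ if this number is even, and
$A'=\{a,b\}$ with $a\in W$ and $b\in W'$ if it is odd. In either case there
is a finite $g\subset\omega\setminus\Pi$ with $\partial g=S\sd A'$. Define
\[
\eta'=(\eta\setminus\Pi)\sd g\,,\qquad\xi'=\xi\setminus\Pi\,.
\]
Then $\partial\eta'=A'$, and $\eta'\cup\xi'$ is obtained from
$\omega\setminus\Pi$ by deleting finitely many edges. So it has one infinite
cluster in $W$ and another in $W'$, and in the odd case it does not connect
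$a$ to $b$.

There are countably many possible values of $(\eta\sd\eta',\Pi)$, and one of
them occurs with positive probability. By (a), and since $s<1$, the
configurations $(\eta',\xi')$ so obtained have positive probability under
$\P^{A'}$. In the even case this contradicts the second assertion of Lemma
\ref{lem:two}. In the odd case it contradicts (ii).
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{maint} (iii):}
By (i), $\eta$ has at most one end. If an edge of $\eta$ were on no cycle,
deleting it would leave two clusters with one source each, and so two ends.
Hence every edge is on a cycle. Removing a cycle creates no sources and
preserves the number of ends. We may therefore go through the edges in order,
removing a cycle through each one that is still present.
\Cox

\medskip\noindent
{\bf Proof of Theorem \ref{maint} (iv):}
Fix $z\neq a$. Repeat the derivation of (\ref{eq:explore}) with $A=\{a\}$,
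using $\eta$ in place of $\eta^u$, single edges in place of cells, and (d) in
place of (\ref{eq:add}). This works for all $d\geq 2$. Since
$\av{\sigma_z}_R=0$ when $z$ is in the cluster of $a$, it gives
\[
\ell^{\{a,z\}}(\mbox{$a$ and $z$ are not connected})\geq
\av{\sigma_a}\int\av{\sigma_z}_R\,d\ell^{\{a\}}\,.
\]
The left hand side is $0$ by (ii).
\Cox

\section{An example}

We close with a translation invariant percolation $X$ on $\Z^3$ that has no
sources, satisfies (a) for every finite $g$ with $\partial g=\emptyset$, and
has a single infinite cluster with two ends. Thus invariance and local
modifications alone cannot answer Question \ref{q1}.

Informally, we wind a doubly infinite path around a spanning tree, and then
flip plaquettes at random, but seldom those that would short-circuit a long
stretch of the path. H\"aggstr\"om and Mester (2009) used noise of this kind
to construct planar finite energy percolations.

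Here are the details. Fix a cycle in the cube $\{0,\dots,9\}^3$ with six
distinct marked edges: for each $i$, one in the face $\{v_i=0\}$, and its
translate by $9e_i$. Place a copy in each cube $10y+\{0,\dots,9\}^3$. Let $T$
be the uniform spanning tree of $\Z^3$, which is translation invariant and
has one end (Pemantle (1991)). For each edge of $T$, flip the plaquette
between the two facing marked edges of the corresponding cubes, that is, take
the symmetric difference with it. In the resulting graph $\Gamma$ every
vertex of the cycles still has degree two. The cycles of a vertex of $T$ and
its finitely many descendants are merged into one path. Since any two
vertices of $T$ have a common ancestor, $\Gamma$ is a single doubly infinite
path.

The span of a plaquette $P$ is the shortest segment of $\Gamma$ containing
all vertices of $\Gamma$ in the cubes that $P$ meets. Let $n(P)$ be its
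number of edges. Given $\Gamma$, flip each plaquette $P$ independently with
probability $10^{-4}/n(P)$, and call the result $X$. An edge of $\Gamma$ is
uncovered if it is in the span of none of these flipped plaquettes. Let each
flipped plaquette send unit mass to each edge of its span. There are $3000$
plaquettes per cube, so by invariance the expected mass received per cube is
$3000\cdot 10^{-4}<1$. Uncovered edges therefore exist with positive
probability. At most two of them can be first or last along $\Gamma$, so by
invariance a.s.\ none is. We condition on the event that there are infinitely
many uncovered edges in both directions, and apply a uniform shift in
$\{0,\dots,9\}^3$.

The conditioning event is unaffected by changing finitely many flips, and
every finite edge set without sources is a sum of plaquettes modulo $2$. This
gives (a). The uncovered edges belong to $X$, and they cut $\Gamma$ into
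finite segments. Each segment, together with the flipped plaquettes whose
spans it contains, forms a finite piece, and different pieces have no common
vertex. As $X$ has no sources, the two uncovered edges that meet a piece are
connected in $X$ through that piece. Hence $X$ has exactly one infinite
cluster, and it has two ends.

\end{document}
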